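\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\SU}{\mathrm{SU}}
\allowdisplaybreaks[2]
\title{A short proof of uniqueness for tangent cones\\
with immersed special Legendrian links}
\author{Claude}
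\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Yang Li recently proved that a special Lagrangian tangent cone in $\C^3$
is unique if its link is a Jacobi-integrable immersed surface with
transverse double points whose intersection graph is a cactus.
We give a short proof, which needs no condition on the graph.
The analysis of Lawlor necks is replaced by one inequality, obtained from
Stokes' formula, which bounds the squared $L^2$ height by a sum of fluxes
times Reeb chord actions.
\end{abstract}

\tableofcontents

\section{Introduction}

Blowing up an area-minimizing current at a singular point produces a cone,
which could in principle depend on the chosen sequence of scales.
For cones of multiplicity one, three methods are commonly used to exclude this.
\begin{enumerate}
\item \emph{Integrability \cite{AA}.}
When the link is smooth and its Jacobi fields all come from minimal
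deformations, adjusting the cone removes the part of the linearized
solution that does not decay.
\item \emph{Gradient inequalities \cite{Simon83}.}
For any smooth link, a \L{}ojasiewicz inequality for area shows that the
rescalings travel only a finite distance.
\item \emph{Nonconcentration \cite{Simon93,Simon94}.}
For certain cylindrical cones, little of the height lies near the singular
axis, so the linearized equation still governs the decay.
\end{enumerate}

Sz\'ekelyhidi \cite{Sze} extended the third method to a nonintegrable
cylinder. Collins and Li \cite{CL} developed it for exact special
Lagrangians near cylinders whose cross-sections have dimension at least
three; see also \cite{Ye}. With a two-dimensional cross-section the height
can concentrate at the axis. Li \cite{Li} overcame this difficulty in
$\C^3$ by finding an obstruction to gluing Lawlor necks into the link.
The purpose of this paper is to simplify his proof.

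Give $\C^3$ its standard structure $(J,\omega,\Omega)$.
By a \emph{special Lagrangian cycle} we mean a locally integral
three-current without boundary which is calibrated by $\Ree\Omega$
\cite{HL}. Let $\Sigma$ be a closed oriented surface, not necessarily
connected. Let $F:\Sigma\to S^5$ be a \emph{special Legendrian} immersion,
so that the cone $\mathbf C_0$ over $\Lambda=F_\#\Sigma$ is a special
Lagrangian cycle. The only self-intersections of $F$ are assumed to be
finitely many double points, at each of which the two tangent planes span
the contact hyperplane. The \emph{Jacobi fields} of $F$ are the normal fields
\[
2hJF+J\nabla h,\qquad h\in C^\infty(\Sigma),\quad \Delta h+6h=0,
\]
and we call $h$ a \emph{Jacobi function}. As in \cite{Li}, $\Lambda$ is
\emph{Jacobi-integrable} if $F$ lies in a smooth finite-dimensional family
of special Legendrian immersions whose normal variations at $F$ span the
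Jacobi fields. The two sheets at a double point may separate in this family.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be Jacobi-integrable, and let $L$ be a special Lagrangian
cycle in a neighbourhood of $0\in\C^3$. If $\mathbf C_0$ is one tangent
cone of $L$ at $0$, then it is the only one.
\end{theorem}

This contains \cite[Theorem~1.2]{Li}. That theorem has a further
hypothesis on the graph whose vertices are the components of $\Sigma$ and
whose edges are the double points: no edge may lie on two simple cycles.

\begin{example}
A union of great special Legendrian spheres is Jacobi-integrable, since
each sphere can be rotated separately by $\SU(3)$. For $0<\phi<\pi$, the planes
\[
\R^3,\qquad \operatorname{diag}(1,e^{i\phi},e^{-i\phi})\R^3,\qquad
\operatorname{diag}(e^{i\phi},1,e^{-i\phi})\R^3
\]
meet pairwise in three different lines. Theorem~\ref{thm:main} applies to
their union. The graph is a triangle with doubled edges, so this cone is
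not covered by \cite{Li}.
\end{example}

The rigidity theorem of \cite{Li} extends in the same way.

\begin{theorem}\label{thm:rigidity}
If $\Lambda$ is Jacobi-integrable, then every special Legendrian integral
cycle close enough to $\Lambda$ as a varifold belongs to the given family
of immersions.
\end{theorem}

\subsection{The main estimates}

Let $\Theta_0=\|\mathbf C_0\|(B_1)$, and define
\[
m(R)=R^{-3}\|L\|(B_R)-\Theta_0,\qquad E(R)=m(4R)-m(R/4).
\]
As in \cite{Li}, uniqueness follows from a discrete \L{}ojasiewicz inequality
\begin{equation}\label{eq:discrete-intro}
m(R)^q\le CE(R),\qquad 1<q<2,
\end{equation}
at the scales where $L$ is close to $\mathbf C_0$.

To prove it, we compare a radial slice $\Gamma$ of $L$ with a member
$\Lambda_s$ of the family. Let $D$ be the $L^2$ distance from $\Gamma$ to
$\Lambda_s$. The $j$-th double point of $\Lambda$ opens up into a Reeb
chord of $\Lambda_s$, of signed length (or action) $\beta_j(s)$, and
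$\Gamma$ carries a flux $a_j$ from one sheet to the other. Fix a small
$\kappa>0$, and suppose that $\sqrt E\le D^{2-10\kappa}$ and $D\to0$.
Our two main estimates are
\begin{equation}\label{eq:two}
cD^2\le\sum_ja_j\beta_j(s)+o(D^2),\qquad
\Big|\sum_ja_j\,d\beta_j(s)\Big|\le CD^{2-10\kappa}.
\end{equation}
The second is the flux balance of \cite{Li}. The first is new.

\subsection{Proof sketch for the discrete \L{}ojasiewicz estimate}

Monotonicity places $\Gamma$ within $C\sqrt D$ of $\Lambda_s$. One
application of Allard's theorem then makes $\Gamma$ a graph outside balls
of radius $\rho$, slightly larger than $\sqrt D$, around the chords.
Inside these balls we use only Stokes' formula.

Since $\Gamma$ is nearly Legendrian, its displacement in the Reeb direction
is a potential for the remaining displacement. Thus $D^2$ is essentially a
Dirichlet energy. The potential is nearly harmonic, and it jumps by
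$\beta_j$ when we pass from one sheet of $\Lambda_s$ to the other.
Its energy is therefore a sum of fluxes times jumps, which is the first
estimate in \eqref{eq:two}.

A chord much longer than $\rho^2$ carries negligible flux. For the other
chords, the gradient inequality for the analytic function
$(s,\xi)\mapsto\sum\xi_j\beta_j(s)$ turns the flux balance into
$\sum a_j\beta_j=o(D^2)$. This contradicts the first estimate, so
$\sqrt E>D^{2-10\kappa}$. Another use of Stokes' formula bounds $m$ and
gives \eqref{eq:discrete-intro}.

\paragraph{Relation to earlier work.}
The overall strategy is Li's. From \cite{Li} we take the chord actions,
the flux forms, the flux balance together with its proof, and the idea of
applying the gradient inequality to a weighted sum of actions.
Lemmas~\ref{lem:sup} and~\ref{lem:blowup},
Proposition~\ref{prop:excess} and Section~\ref{sec:unique} adapt arguments
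found there; for the last of these compare also \cite{CM}.
No result of \cite{Li} is assumed. Measuring the failure to be a cone by a
potential for the Liouville form is an idea used in \cite{CL}, and weights
depending on the Reeb coordinate appear in \cite{SW,Riviere}.
The new steps are Proposition~\ref{prop:height} and Lemma~\ref{lem:long}.
They remove the need for the three-annulus estimates, the stopping
construction, the classification and extraction of Lawlor necks, the
asymptotics of the potential, the loop periods and the graph theory of \cite{Li}.

\section{Background}

\subsection{Monotonicity and radial slices}

\begin{notation}
The image of $L$ under $x\mapsto x/R$ is $L_R$. We split $x=x^T+x^\perp$
into parts tangent and normal to $L$, and put $\nu=|x^\perp|/|x|$.
Functions are integrated over a current with respect to its mass measure.
In Stokes' formula we allow Lipschitz coefficients, which are
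differentiated along the approximate tangent plane.
\end{notation}

We use the following standard facts \cite{Allard,SimonGMT}.
A special Lagrangian cycle is stationary. Its mass ratios
$t^{-3}\|L\|(B_t(x))$ are nondecreasing, they are bounded below if
$x\in\spt L$, and
\begin{equation}\label{eq:mono}
m(R_2)-m(R_1)=\int_{L\cap\{R_1<|x|<R_2\}}\nu^2|x|^{-3}.
\end{equation}
A sequence of such cycles with locally bounded mass subconverges to another
one, and the mass measures and supports converge locally. By Allard's
theorem, the convergence is smooth and graphical wherever the limit is
smooth with multiplicity one.

Put $\lambda=\iota_x\omega$ and $\zeta+i\zeta'=\iota_x\Omega$.
On $S^5$ we have $\Omega=i\lambda\wedge\iota_x\Omega$, so
\begin{equation}\label{eq:structure}
d\lambda=2\omega,\qquad d\zeta=-3\lambda\wedge\zeta'.
\end{equation}
For a trace-free Hermitian matrix $H$, the field $JHx$ generates a subgroup
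of $\SU(3)$. By Cartan's formula, the \emph{flux form}
$\eta_H=\frac13\iota_{JHx}\zeta$ satisfies
\[
d\eta_H=-\iota_{JHx}\Ree\Omega.
\]

Let $\Gamma_R$ be the boundary of the restriction of $L_R$ to $B_1$.
Almost every $R$ is \emph{regular}, in the following sense: $\Gamma_R$ is an
integral cycle, and at almost every point of it the tangent plane of $L_R$
is $v\wedge T$, where $v=x^T/|x^T|$ and $T$ is the tangent plane of
$\Gamma_R$. Note that $|v-x|\le2\nu$, that
$\Ree\Omega(JHx,T)=\langle JHx,v\rangle$, and that $\langle JHx,x\rangle=0$.
Hence, on $T$,
\begin{equation}\label{eq:slice}
\zeta=\sqrt{1-\nu^2},\qquad |\lambda|+|\zeta'|\le C\nu,\qquad
|d\eta_H|\le C|H|\nu.
\end{equation}
Since $d\zeta=3\Ree\Omega$, we also have
$3m(R)=\int_{\Gamma_R}\zeta-3\Theta_0$.

\subsection{Normal graphs and Jacobi fields}

In the next lemma $F$ may be any special Legendrian immersion of $\Sigma$.
We identify tangent vectors with one-forms, and write a normal field and
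its graph as
\[
V=2uJF+J\alpha,\qquad Y=\frac{F+V}{|F+V|}.
\]
If $\gamma$ bounds a disc in $\Sigma$, with outward normal $n$, set
\[
\Phi(h,\gamma)=\int_\gamma\bigl(h\langle\alpha,n\rangle-u\,\partial_nh\bigr).
\]

\begin{lemma}\label{lem:expansion}
Suppose that $V$ is small in $C^1$, and put
$\mathcal Q=|V|(|V|+|\nabla V|)$. Then
\begin{equation}\label{eq:expansion}
Y^*\lambda=2(du-\alpha)+O(|V|^2),\qquad
Y^*\zeta'=\bigl(\dv\alpha+6u+O(\mathcal Q)\bigr)\mathrm{vol}_\Sigma.
\end{equation}
Moreover $h=\langle HF,F\rangle$ is a Jacobi function, and if $V$ is
defined near $\gamma$ then
\begin{equation}\label{eq:flux-expansion}
\int_{Y(\gamma)}\eta_H=\Phi(h,\gamma)+O\Big(|H|\int_\gamma\mathcal Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
An oriented orthonormal tangent frame $e_1,e_2$ gives a special unitary
frame $F,e_1,e_2$ of $\C^3$. In this frame, the matrix with columns $F+V$,
$\partial_1(F+V)$, $\partial_2(F+V)$ is $I+M'+iM$, where
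\[
M=\begin{pmatrix}2u&2\,du-\alpha\\ \alpha&2uI+\nabla\alpha\end{pmatrix}.
\]
The real matrix $M'=O(|V|)$ comes from the second fundamental form and
vanishes outside the lower right block. The Hermitian products of the first
column with the others give the formula for $\lambda$. The first column of
$M$ is $O(|V|)$, so $\Imm\det(I+M'+iM)=\operatorname{tr}M+O(\mathcal Q)$,
which gives the formula for $\zeta'$. Normalizing $F+V$ multiplies both
forms by $1+O(|V|^2)$.

By \eqref{eq:expansion}, the normal velocity of a special Legendrian
deformation is a Jacobi field. This applies to the normal part
$hJF+\frac12J\nabla h$ of $JHF$. Finally, $F^*d\eta_H=0$, so
$\int_{F(\gamma)}\eta_H=0$. For the unit tangent $\dot\gamma$ we have
\[
d\eta_H(V,\dot\gamma)=-\Ree\Omega(JHF,V,\dot\gamma)
=\Ree\Omega\bigl(hF+\tfrac12\nabla h,\,2uF+\alpha,\,\dot\gamma\bigr)
=h\langle\alpha,n\rangle-u\,\partial_nh.
\]
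Stokes' formula on the cylinder swept out by the graphs of $tV$,
$0\le t\le1$, now gives \eqref{eq:flux-expansion}.
\end{proof}

Return to the Jacobi-integrable $F$, and let $\mathcal K$ be its space of
Jacobi fields.

\begin{lemma}\label{lem:family}
Near $F$, the given family can be parametrized as $F_s$, with $s$ in a
small closed ball $\mathcal M\subset\mathcal K$ about $0$. Here $F_s$ is
the graph of a field $V_s=s+O(|s|^2)$, and $F_s(p)$ is real analytic in $(s,p)$.
\end{lemma}

\begin{proof}
We use Morrey's theorem that $C^{2,1/2}$ solutions of analytic elliptic
second-order systems are analytic \cite{Morrey}. In particular, we may
take the minimal immersion $F$ to be analytic. The first-order operator
$\mathcal D(V)=(Y^*\lambda,Y^*\omega,Y^*\zeta')$ has linearization
$\mathcal L V=(2(du-\alpha),-d\alpha,\dv\alpha+6u)$, with injective symbol
and kernel $\mathcal K$. So $\mathcal L^*\mathcal L$ is elliptic and is
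invertible on $\mathcal K^\perp$. By the implicit function theorem in
$C^{2,1/2}$, the small solutions of $\mathcal L^*\mathcal D(V)=0$ form a
family $V_s$, parametrized by the projection $s$ of $V$ to $\mathcal K$.
This family extends holomorphically to complex $s$. It therefore solves
the elliptic system $\mathcal L^*\mathcal D(V)-\Delta_sV=0$ in $(s,p)$,
and is jointly analytic. The members of the given family are solutions,
and by integrability their projections fill a neighbourhood of $0$ in
$\mathcal K$.
\end{proof}

Write $\Lambda_s=(F_s)_\#\Sigma$. By \eqref{eq:structure}, the derivative of
$\int_{\Lambda_s}\zeta$ in $s$ vanishes, so this integral is $3\Theta_0$.

\subsection{Reeb chord actions and the gradient inequality}

Index the double points of $\Lambda$ by $j$. Near each of them, the two
sheets of $\Lambda_s$ project to surfaces in $\mathbb{CP}^2$ which meet
transversely in one point. Above it lie points
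$q_{j,\pm}=F_s(p_{j,\pm})$, with
\[
q_{j,+}=e^{i\beta_j(s)}q_{j,-},\qquad\beta_j(0)=0.
\]
These depend analytically on $s$. For $p$ near $p_{j,\pm}$, transversality gives
\begin{equation}\label{eq:separation}
\dist\bigl(F_s(p),\text{other sheet}\bigr)\ge
c\bigl(\dist(p,p_{j,\pm})+|\beta_j(s)|\bigr).
\end{equation}
Let $h$ be the Jacobi function on $\Lambda_s$ corresponding to a variation
$\dot s$. Differentiating the definition of $\beta_j$ and applying
$\lambda$, we find
\begin{equation}\label{eq:dbeta}
d\beta_j(\dot s)=2\bigl(h(p_{j,+})-h(p_{j,-})\bigr).
\end{equation}

The \L{}ojasiewicz gradient inequality \cite{Loj} states that near a zero
of a real analytic function $g$ one has $|g|^\theta\le C|dg|$ for some
$\theta\in(0,1)$. For a set $S$ of double points, apply this to
$g(s,\xi)=\sum_{j\in S}\xi_j\beta_j(s)$ along the compact set
$\{0\}\times[-1,1]^S$. After shrinking $\mathcal M$, we obtain one
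$\theta\in(0,1)$ such that
\begin{equation}\label{eq:loj}
\Big|\sum_{j\in S}\xi_j\beta_j(s)\Big|^\theta
\le C\Big|\sum_{j\in S}\xi_j\,d\beta_j(s)\Big|+C\sum_{j\in S}|\beta_j(s)|
\end{equation}
for all $S$, all $s\in\mathcal M$ and all $|\xi_j|\le1$.
Fix $0<\kappa<1/100$ with $1-10\kappa>\theta$.

\section{Graphical extension and the density excess}\label{sec:graph}

In this section and the next we study a sequence of special Lagrangian
cycles $L$ in $B_4$ converging to $\mathbf C_0$. We suppress the index,
and all estimates refer to terms far out in the sequence. Assume that the
radius $1$ is regular. Put $\Gamma=\Gamma_1$, $A=\{1/2<|x|<2\}$ and
\[
\mathcal E=\int_{L\cap A}\nu^2+\int_\Gamma\nu^2.
\]
Since $\nu\le1$ and we shall only consider $\mathcal E\to0$, the mass of
$\Gamma$ is bounded, by \eqref{eq:slice}.

Let $U$ be the complement in $S^5$ of small fixed balls around the double
points of $\Lambda$. Choose $s\in\mathcal M$ to minimize
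$\int_{\Gamma\cap U}\dist(x,\Lambda_s)^2$. As $\Gamma\to\Lambda$ smoothly
in $U$, any limit $s_*$ of these parameters satisfies
$\Lambda\cap U\subset\Lambda_{s_*}$. Then $V_{s_*}=0$ by analyticity, so
$s\to0$. Set
\[
f(x)=\dist(x/|x|,\Lambda_s),\qquad D^2=\int_\Gamma f^2.
\]
The supports converge, so $D\to0$. Our goal is the following statement.

\begin{proposition}[Gluing obstruction]\label{prop:main}
Suppose that positive numbers $\eps\to0$ satisfy
\begin{equation}\label{eq:hyp}
D\le\eps,\qquad\sqrt{\mathcal E}\le\delta:=\eps^{2-10\kappa}.
\end{equation}
Then $m(1)=o(\eps^{2-9\kappa})$ and $D=o(\eps)$.
\end{proposition}

We assume \eqref{eq:hyp} until the proposition is proved, and we may pass
to subsequences freely.

\subsection{Estimates on the graphical region}

\begin{lemma}\label{lem:sup}
If $x\in\spt L$, $2/3\le|x|\le3/2$ and $\eps\le t\le1/10$, then
\[
\int_{L\cap B_t(x)}f^2\le Ct\eps^2,\qquad f(x)\le C\sqrt\eps.
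\]
\end{lemma}

\begin{proof}
Let $G(R)=\int_{\Gamma_R}f^2\zeta$, and let $G^*$ be its essential supremum
on $(1/2,2)$. On $L$, the form $f^2|x|^{-3}\zeta$ has exterior derivative
$|x|^{-3}(3f^2\nu^2+2f\,df(x^T))$. This is $O(f\nu)$, because $f$ is
bounded, Lipschitz and radially constant. The Stokes and coarea formulas give
\[
|G(R)-G(1)|\le C\int_{L\cap A}f\nu,\qquad
\int_{L\cap\{R_1<|x|<R_2\}}f^2(1-\nu^2)=\int_{R_1}^{R_2}R^2G(R)\,dR.
\]
Hence $G^*\le\eps^2+C\delta(G^*+\delta^2)^{1/2}$, and so $G^*\le C\eps^2$.
The second formula now bounds the integral over $B_t(x)$ by
$C(t\eps^2+\delta^2)\le Ct\eps^2$. Take $t=\sqrt\eps$. Either $f(x)\le Ct$,
or $f\ge f(x)/2$ on $B_t(x)$. In the latter case the lower mass bound
gives $f(x)^2t^3\le Ct\eps^2$.
\end{proof}

Put $\rho_0=\eps^{1/2-\kappa}$. Call the chord $j$ \emph{short} if
$|\beta_j(s)|\le\rho_0$. We may assume that the set of short chords is
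fixed, and from now on $j$ ranges over this set. Let $\mathcal P$ be the
set of the points $p_{j,\pm}$. In the metric induced by $F_s$, put
\[
r(p)=\min\{1,\dist(p,\mathcal P)\},\qquad\Sigma_t=\{r\ge t\},
\]
and fix a small radius $r_0>0$.

\begin{proposition}\label{prop:graph}
There is a normal field $V=2uJF_s+J\alpha$ on $\Sigma_{\rho_0}$ whose graph
$Y$ is part of $\Gamma$, with multiplicity one. For $\rho_0\le t\le r_0$,
the current $\Gamma-Y_\#\Sigma_t$ is supported within $Ct$ of
$F_s(\mathcal P)$. We have $\int|V|^2\le C\eps^2$ and
\begin{gather}
|V|+r|\nabla V|\le C\eps/r,\qquad |u|\le C\eps\log(2/r),\label{eq:pointwise}\\
|du-\alpha|\le C\delta r^{-2},\qquad|\dv\alpha+6u|\le C\delta r^{-3}.
\label{eq:system}
\end{gather}
\end{proposition}

\begin{proof}
Work in $\{2/3<|x|<3/2\}$. By \eqref{eq:separation}, the cone over
$F_s(\Sigma_{\rho_0/4})$ has an embedded tubular neighbourhood of radius
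$c\rho_0$ which stays away from the other sheets. By Lemma~\ref{lem:sup},
$L$ lies within $o(\rho_0)$ of the cone over $\Lambda_s$. The constancy
theorem shows that the part of $L$ in the tube projects to the cone with
constant multiplicity on each component. This multiplicity is one, since
$L\to\mathbf C_0$.

Magnify by $\rho_0^{-1}$ about any sequence of points of the cone with
$r\ge\rho_0/2$ and $3/4\le|x|\le4/3$. In a ball of fixed radius, every
limit of $L$ is then a plane of multiplicity one. By Allard's theorem, $L$
is a normal graph over this part of the cone. Its field $\widetilde V$
tends to zero in $C^1$, and $|\widetilde V|$ is comparable to $f$.

The graph and the cone are both minimal. The interior estimates for their
difference on balls of radius $cr$, together with Lemma~\ref{lem:sup}, give
\[
|\widetilde V|+r|\nabla\widetilde V|\le C(r^{-3}\cdot r\eps^2)^{1/2}=C\eps/r.
\]
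The form $\lambda|_L$ is closed and coclosed, with norm $|x^\perp|$.
Interior estimates on the same balls therefore give $\nu\le C\delta r^{-3/2}$.

Intersecting the graph with $S^5$ gives $V$, with the same bounds as
$\widetilde V$, and $\int|V|^2\le CD^2$. The statement about supports
follows from Lemma~\ref{lem:sup}. Now \eqref{eq:system} follows from
\eqref{eq:slice} and \eqref{eq:expansion}. Since $\delta\le\eps\rho_0$, it
gives $|du|\le C\eps/r$, and integrating inwards from $\Sigma_{r_0}$ bounds $u$.
\end{proof}

Put $\ell=\log(1/\eps)$. The interval $[\rho_0,\eps^{1/2-2\kappa}]$ has
length $\kappa\ell$ for the measure $dr/r$. It therefore contains a radius
$\rho$ with $\rho\int_{\{r=\rho\}}|V|^2\le C\eps^2/\ell$. Fix such a $\rho$.
Then
\begin{equation}\label{eq:good}
\rho\int_{\{r=\rho\}}|V|^2=o(\eps^2),\qquad\int_{\{r=\rho\}}|V|=o(\eps).
\end{equation}
The error terms below are estimated using
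\begin{equation}\label{eq:scales}
\rho^3=o(\eps),\qquad\eps\ell=o(\rho^2),\qquad
\eps^2\le\rho^4\le\delta,\qquad\rho\delta=o(\eps^2).
\end{equation}

\begin{lemma}\label{lem:blowup}
We have $\int_{\Sigma_\rho}u^2=o(\eps^2)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:graph}, a subsequence of $V/\eps$ converges
locally uniformly away from finitely many points. The limit $V_\infty$
lies in $L^2$, and satisfies $du_\infty=\alpha_\infty$ and
$\dv\alpha_\infty+6u_\infty=0$ weakly. Thus $u_\infty\in H^1$. Points have
zero capacity, so $u_\infty$ extends to a Jacobi function on $\Sigma$, and
$V_\infty\in\mathcal K$.

For $s'=s+\eps V_\infty$ we have $F_{s'}=F_s+\eps V_\infty+o(\eps)$.
Hence $\Gamma\cap U$ lies within $o(\eps)$ of $\Lambda_{s'}$. The
minimality of $s$ gives $\int_{\Gamma\cap U}f^2=o(\eps^2)$. So $V_\infty$
vanishes on an open subset of each component of $\Sigma$, and therefore
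everywhere. The lemma follows from \eqref{eq:pointwise} and dominated
convergence.
\end{proof}

\subsection{Estimates near the chords}

Write $\Gamma-Y_\#\Sigma_\rho=\sum_j\Gamma_j$, where $\Gamma_j$ is
supported within $C\rho$ of $q_{j,-}$. We fix $j$ and mostly omit it from
the notation. Then
\[
\partial\Gamma_j=\gamma_++\gamma_-,\qquad\gamma_\pm=Y(\partial B_\rho(p_\pm)),
\]
with the circles oriented as boundaries of the discs $B_\rho(p_\pm)$.
Rotate by $\SU(3)$ so that $q_-=(1,0,0)$. Write $x=(z_1,w)$, with
$w=(z_2,z_3)\in\C^2$, and identify $\C^2$ with $\{0\}\times\C^2$. Set
\[
\tau=\arg z_1,\qquad\sigma=\Ree(z_2\,dz_3-z_3\,dz_2),\qquad
\eta=\tfrac12\Imm\bigl(z_1(z_2\,dz_3-z_3\,dz_2)\bigr).
\]
Then $\eta=\frac12\iota_w\zeta'=\eta_{H_0}$ for
$H_0=\operatorname{diag}(1,-\frac12,-\frac12)$, and
\begin{equation}\label{eq:dtau}
|z_1|^2d\tau=\lambda-\iota_w\omega.
\end{equation}
The values of $\tau$ at $q_\pm$ are $\tau_-=0$ and $\tau_+=\beta_j(s)$.
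The tangent planes $Q_\pm$ of $\Lambda_s$ at these points lie in $\C^2$.
Note that $\tau$, $\sigma$ and $\eta$ are all $O(\rho)$ on $\spt\Gamma_j$.

\begin{lemma}\label{lem:core}
At almost every point of $\Gamma_j$ there is a special Lagrangian plane
$T_0\subset\C^2$ with $|T-T_0|\le C(\rho+\nu)$. If $b$ is the component of
$w$ normal to $T_0$, then on $T$
\begin{equation}\label{eq:core}
|d\tau|\le C(\rho+\nu),\qquad d\sigma=2+O(\rho+\nu),\qquad
2\,d\tau\wedge\eta=|b|^2+O(\rho^3+\rho\nu).
\end{equation}
The mass of $\Gamma_j$ is at most $C\rho^2$, and along $\gamma_\pm$
\begin{equation}\label{eq:circle}
\tau=\tau_\pm+2u+O(\rho|V|+\rho^3),\qquad
\bigl|\eta|_{\gamma_\pm}\bigr|\le C\eps/\rho.
\end{equation}
\end{lemma}

\begin{proof}
An element of $\SU(3)$ within $C(\rho+\nu)$ of the identity takes $v$ to
$(1,0,0)$. Let $T_0$ be the image of $T$. After an $\SU(2)$ rotation,
$T_0=\R^2$. Writing $z_k=x_k+iy_k$, we have on $T_0$
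\begin{equation}\label{eq:flat}
\begin{gathered}
-\iota_w\omega=y_2\,dx_2+y_3\,dx_3,\qquad
\sigma=x_2\,dx_3-x_3\,dx_2,\\
2\eta=y_2\,dx_3-y_3\,dx_2+O(\rho^2).
\end{gathered}
\end{equation}
On $T$, \eqref{eq:slice} and \eqref{eq:dtau} give
$d\tau=-\iota_w\omega+O(\rho^3+\nu)$. This proves \eqref{eq:core}.
Integrating $d\sigma$, we see that the mass $\mu$ of $\Gamma_j$ satisfies
$2\mu\le C(\rho^2+\rho\mu+\delta\sqrt\mu)$. Hence $\mu\le C\rho^2$.

On either sheet of $\Lambda_s$, the vector $w$ is tangent up to $O(r^2)$,
while $\omega$ and $\zeta'$ restrict to zero. So $\eta$ and $d\tau$
restrict to $O(r^2)$, and $\tau=\tau_\pm+O(r^3)$ on the sheet.
By \eqref{eq:dtau}, $d\tau(V)=2u+O(r|V|)$. Passing from the sheet to the
graph changes the pullback of $\eta$ by $O(|V|+r|\nabla V|)$.
Now \eqref{eq:pointwise} and $\rho^3\le\eps$ give \eqref{eq:circle}.
\end{proof}

\subsection{The upper bound for the density excess}

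\begin{proposition}\label{prop:excess}
We have $|m(1)|\le C\rho^4\le C\eps^{2-8\kappa}$.
\end{proposition}

\begin{proof}
Recall that $3m(1)=\int_{\Gamma-\Lambda_s}\zeta$. Let $Y_t$ be the graph of
$tV$, and let $W$ be the three-current swept out by $Y_t(\Sigma_\rho)$,
$0\le t\le1$. Then $\Gamma-\Lambda_s=\partial W+\sum_jZ_j$. The cycle $Z_j$
consists of $\Gamma_j$, two discs of $\Lambda_s$, and the two cylinders
swept out by $Y_t(\partial B_\rho(p_\pm))$. It has mass $O(\rho^2)$ and lies
within $C\rho$ of $q_{j,-}$. By \eqref{eq:expansion},
\eqref{eq:pointwise} and \eqref{eq:system},
\[
|\dot Y_t|\le C\eps/r,\qquad|\lambda(\dot Y_t)|\le2|u|\le C\eps\ell,\qquad
|Y_t^*\lambda|+r|Y_t^*\zeta'|\le C\delta r^{-2}.
\]
Consequently
\[
\Big|\int_{\partial W}\zeta\Big|=3\Big|\int_W\lambda\wedge\zeta'\Big|
\le C\int_{\Sigma_\rho}\eps\ell\delta r^{-3}\le C\eps\ell\delta/\rho\le C\rho^4.
\]

On $S^5$, the form
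$d(\zeta-3\lambda\wedge\eta)=3\lambda\wedge(d\eta-\zeta')-6\,\omega\wedge\eta$
vanishes at $q_{j,-}$. The geodesic cone over $Z_j$ with this vertex has
mass $O(\rho^3)$, so $\int_{Z_j}(\zeta-3\lambda\wedge\eta)=O(\rho^4)$.
Finally, the integral of $\lambda\wedge\eta$ is zero on the discs,
$O(\rho^2\delta)$ on $\Gamma_j$, and $O(\rho^2\eps\ell+\eps\delta/\rho)$ on
the cylinders. By \eqref{eq:scales}, each of these is $O(\rho^4)$.
\end{proof}

\section{The gluing obstruction}

Define the fluxes
\[
a_{j,\pm}=\int_{\gamma_{j,\pm}}\eta,\qquad a_j=a_{j,+},
\]
and let $\bar u_{j,\pm}$ be the mean of $u$ on $\partial B_\rho(p_{j,\pm})$.
By \eqref{eq:system} and \eqref{eq:good}, on this circle
\begin{equation}\label{eq:osc}
u=\bar u_{j,\pm}+o(\eps),\qquad|\bar u_{j,\pm}|\le C\eps\ell.
\end{equation}
Since $\langle H_0x,x\rangle=1-\frac32|w|^2$ on $S^5$,
\eqref{eq:flux-expansion} and \eqref{eq:pointwise} give
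\begin{equation}\label{eq:a}
a_{j,\pm}-\int_{\partial B_\rho(p_{j,\pm})}\langle\alpha,n\rangle
=O(\eps^2\rho^{-2}+\rho^2\eps\ell)=o(\eps/\ell).
\end{equation}
In particular $a_j=o(\eps)$, by \eqref{eq:good}.

\subsection{The height in terms of fluxes and actions}

\begin{proposition}[Height estimate]\label{prop:height}
We have $cD^2\le\sum_ja_j\beta_j(s)+o(\eps^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the graphical region.}
By \eqref{eq:pointwise} and \eqref{eq:system},
\[
\dv(u\alpha)=|\alpha|^2-6u^2+O(\eps\ell\delta r^{-3}).
\]
Integrate over $\Sigma_\rho$. The last two terms contribute $o(\eps^2)$, by
Lemma~\ref{lem:blowup} and \eqref{eq:scales}. Evaluating the boundary term
with \eqref{eq:good}, \eqref{eq:osc} and \eqref{eq:a}, we get
\begin{equation}\label{eq:outer}
\int_{\Sigma_\rho}|\alpha|^2=-\sum_{j,\pm}a_{j,\pm}\bar u_{j,\pm}+o(\eps^2).
\end{equation}

\smallskip
\noindent\emph{Step 2: the region near a chord.}
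Fix $j$ and put
\[
\varphi=\min_\pm\bigl\{\dist(w,Q_\pm)^2+(\tau-\tau_\pm)^2\bigr\}.
\]
In the coordinates $(\tau,w)$, and within $C\rho$ of the chord, each sheet
of $\Lambda_s$ differs from its affine tangent plane by $O(\rho^2)$.
Hence $f^2\le C(\varphi+\rho^4)$ on $\Gamma_j$, and
$\varphi\le C(|V|^2+\rho^4)$ on $\gamma_\pm$. Also $\varphi=O(\rho^2)$ and
$d\varphi=O(\rho)$.

Let $y$ be the component of $w$ normal to a plane $Q_\pm$ attaining the
minimum. On $T_0$ we have $d\varphi=2\langle y,\cdot\rangle$, so
\eqref{eq:flat} gives
\[
(d\varphi\wedge\sigma)(T_0)=d\varphi(w-b)=2|y|^2-2\langle y,b\rangle
\ge-\tfrac12|b|^2.
\]
Replacing $T_0$ by $T$ costs $O(\rho^3+\rho^2\nu)$. Combine this with
\eqref{eq:core} and with $\tau\,d\eta=O(\rho\nu)$. On $T$ we obtain
\[
d(\varphi\sigma+2\tau\eta)\ge2\varphi-C(\rho^3+\rho\nu).
\]
The error integrates over $\Gamma_j$ to $O(\rho^5+\rho^2\delta)=o(\eps^2)$.
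On the boundary, \eqref{eq:good}, \eqref{eq:circle} and \eqref{eq:osc} give
\[
\int_{\gamma_\pm}\varphi\sigma=o(\eps^2),\qquad
\int_{\gamma_\pm}\tau\eta=(\tau_\pm+2\bar u_{j,\pm})a_{j,\pm}+o(\eps^2).
\]
By Stokes' formula,
\begin{equation}\label{eq:inner}
\int_{\Gamma_j}\varphi\le a_j\beta_j(s)
+2\sum_\pm a_{j,\pm}\bar u_{j,\pm}+o(\eps^2).
\end{equation}

\smallskip
\noindent\emph{Step 3: add the two estimates.}
Sum \eqref{eq:inner} over $j$ and add twice \eqref{eq:outer}.
The terms containing $\bar u_{j,\pm}$ cancel, leaving
\[
\sum_j\int_{\Gamma_j}\varphi+2\int_{\Sigma_\rho}|\alpha|^2
\le\sum_ja_j\beta_j(s)+o(\eps^2).
\]
The left side is at least $cD^2-C\int_{\Sigma_\rho}u^2-C\rho^6$, and the
last two terms here are $o(\eps^2)$.
\end{proof}

\subsection{Flux balance}

\begin{proposition}\label{prop:balance}
We have $\bigl|\sum_ja_j\,d\beta_j(s)\bigr|\le C\delta$.
\end{proposition}

\begin{proof}
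Let $h$ be the Jacobi function of a unit variation $\dot s$. Its $C^2$ norm
is uniformly bounded. In the coordinates at the chord $j$,
\[
\langle Hx,x\rangle=H_{11}+2\Ree\bigl(\bar z_1(H_{12}z_2+H_{13}z_3)\bigr)
+O(|w|^2).
\]
By transversality, we can choose a bounded trace-free Hermitian $H_-$ for
which this function has the same differential as $h$ at both $p_-$ and
$p_+$, and has the value $h(p_-)$ at both. Put
\[
H_+=H_-+\bigl(h(p_+)-h(p_-)\bigr)H_0,\qquad h_\pm=\langle H_\pm F_s,F_s\rangle.
\]
Then $h-h_\pm$ is a Jacobi function vanishing to second order at $p_\pm$.

For any Jacobi function $g$, \eqref{eq:system} gives
\begin{align*}
\dv(g\alpha-u\nabla g)&=g(\dv\alpha+6u)+\langle\nabla g,\alpha-\nabla u\rangle\\
&=O\bigl(\delta r^{-3}(|g|+r|\nabla g|)\bigr).
\end{align*}
Take $g=h-h_\pm$ and integrate over the annulus $\rho<r<r_0$ around
$p_\pm$. The right side is $O(\delta/r)$, and the inner boundary term is
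$O(\rho^2\eps\ell)=O(\delta)$. Writing $\gamma^0_\pm=\partial B_{r_0}(p_\pm)$
and using \eqref{eq:flux-expansion}, we obtain
\[
\Phi(h,\gamma^0_\pm)=\Phi(h_\pm,\gamma^0_\pm)+O(\delta)
=\int_{Y(\gamma^0_\pm)}\eta_{H_\pm}+O(\delta).
\]
By \eqref{eq:slice}, the integral of $d\eta_{H_\pm}$ over any part of
$\Gamma$ is $O(\delta)$. So we may replace $Y(\gamma^0_\pm)$ by
$\gamma_\pm$, and $\int_{\gamma_++\gamma_-}\eta_{H_-}=O(\delta)$. Thus
\[
\Phi(h,\gamma^0_+)+\Phi(h,\gamma^0_-)=a_j\bigl(h(p_+)-h(p_-)\bigr)+O(\delta).
\]
The sum of the left sides over $j$ is $O(\delta)$, by the divergence
identity for $g=h$ on $\Sigma_{r_0}$. Now apply \eqref{eq:dbeta}.
\end{proof}

\subsection{Application of the \L{}ojasiewicz gradient inequality}

We first discard the chords which are long compared with $\rho^2$.

\begin{lemma}\label{lem:long}
If $|\beta_j(s)|\ge\eps^{1-5\kappa}$, then $|a_j|\le C\delta$.
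\end{lemma}

\begin{proof}
We have $|\beta_j|\ge\eps^{-\kappa}\rho^2$, while
$|\tau-\tau_\pm|\le C\rho^2$ on $\gamma_\pm$ by \eqref{eq:circle}.
For a fixed large constant $K$, put
\[
\psi=\exp\Bigl(-\frac{|\tau-\beta_j/2|}{K\rho^2}\Bigr).
\]
On $\gamma_\pm$ we have $\psi\le\exp(-\eps^{-\kappa}/(3K))\le\delta$.
On $\Gamma_j$, \eqref{eq:core} gives
\[
d(\psi\sigma)\ge\psi\Bigl(2-C(\rho+\nu)-\frac CK\Bigl(1+\frac\nu\rho\Bigr)\Bigr)
\ge\psi-C\frac{\nu^2}{\rho^2}.
\]
Stokes' formula therefore gives
$\int_{\Gamma_j}\psi\le C(\delta+\delta^2\rho^{-2})\le C\delta$.

Let $\chi$ be the continuous function of $\tau$ which is linear for
$|\tau-\beta_j/2|\le\rho^2$, is locally constant elsewhere, and equals $0$
on $\gamma_-$ and $1$ on $\gamma_+$. Then $|\chi'|\le C\rho^{-2}\psi$, so
\[
|a_j|=\Big|\int_{\Gamma_j}d(\chi\eta)\Big|
\le C\int_{\Gamma_j}\Bigl(\psi+\frac{\nu^2}{\rho^2}+\nu\Bigr)\le C\delta.
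\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The bound on $m(1)$ follows from Proposition~\ref{prop:excess}.
Let $S$ be the set of $j$ with $|\beta_j(s)|<\eps^{1-5\kappa}$.
By Lemma~\ref{lem:long}, the other short chords contribute $O(\delta)$ to
$\sum a_j\,d\beta_j$, and $O(\rho\delta)=o(\eps^2)$ to $\sum a_j\beta_j$.
Apply \eqref{eq:loj} with $\xi_j=a_j/\eps$, and use
Proposition~\ref{prop:balance}:
\[
\Big|\eps^{-1}\sum_{j\in S}a_j\beta_j(s)\Big|^\theta
\le C\bigl(\delta/\eps+\eps^{1-5\kappa}\bigr)\le C\eps^{1-10\kappa}.
\]
Since $1-10\kappa>\theta$, this gives $\sum_ja_j\beta_j(s)=o(\eps^2)$.
Proposition~\ref{prop:height} now shows that $D=o(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Take a sequence of special Legendrian cycles converging to $\Lambda$.
Their cones converge to $\mathbf C_0$ and have $\mathcal E=0$. If $D>0$
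along a subsequence, Proposition~\ref{prop:main} with $\eps=D$ gives a
contradiction. So the cycles are eventually supported in $\Lambda_s$.
By the constancy theorem and the convergence, they equal $\Lambda_s$.
\end{proof}

\section{Uniqueness of the tangent cone}\label{sec:unique}

Now let $L$ be the fixed cycle of Theorem~\ref{thm:main}. Then $m$ is
nonnegative and nondecreasing, and tends to zero at $0$. Define
\[
\mathbf d(L',L'')=\sup_\phi\Big|\int_{L'}\phi-\int_{L''}\phi\Big|,
\]
where $\phi$ has compact support in $\{1<|x|<4\}$ and $C^1$ norm at most one.
A special Lagrangian cone is determined by its mass measure on this
annulus. By compactness of the rescalings, along any sequence $R\to0$ we
therefore have $L_R\to\mathbf C_0$ if and only if
$\mathbf d(L_R,\mathbf C_0)\to0$.

\subsection{The discrete \L{}ojasiewicz estimate}

\begin{proposition}\label{prop:discrete}
Put $q=2(2-10\kappa)/(2-9\kappa)\in(1,2)$. There are $C,d_0>0$ such that
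$m(R)^q\le CE(R)$ whenever $R<d_0$ and $\mathbf d(L_R,\mathbf C_0)<d_0$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence $R\to0$ with $L_R\to\mathbf C_0$, $m(R)>0$
and $E(R)=o(m(R)^q)$. By \eqref{eq:mono} and the coarea formula, there are
regular radii $R'\in(R,2R)$ for which the cycles $L_{R'}$ have
$\mathcal E\le CE(R)$. These cycles converge to $\mathbf C_0$, and
eventually $\mathcal E\le m(R')^q$. They satisfy \eqref{eq:hyp} with
\[
\eps=\max\bigl\{D,\ m(R')^{1/(2-9\kappa)}\bigr\}.
\]
Proposition~\ref{prop:main} says that both terms in this maximum are
$o(\eps)$, which is impossible.
\end{proof}

\subsection{Proof of tangent-cone uniqueness}

Stationarity, tested with the vector field $\phi x$, gives
\[
R\frac d{dR}\int_{L_R}\phi
=-\int_{L_R}\bigl(3\phi+\langle\nabla\phi,x\rangle\bigr)
=-\int_{L_R}\langle\nabla\phi,x^\perp\rangle.
\]
By \eqref{eq:mono} and the Cauchy--Schwarz inequality, it follows that
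\begin{equation}\label{eq:drift}
\mathbf d(L_R,L_{R'})\le C\sqrt{E(R)},\qquad R/4\le R'\le R.
\end{equation}

Put $\vartheta=1-q/2>0$. Suppose that Proposition~\ref{prop:discrete}
applies at $R$ and that $0<m(4R)\le1$. Since $m(4R)\le m(R)+E(R)$, we have
$m(4R)^q\le CE(R)$. By concavity,
\begin{equation}\label{eq:telescope}
m(4R)^\vartheta-m(R/4)^\vartheta\ge\vartheta\,m(4R)^{-q/2}E(R)\ge c\sqrt{E(R)}.
\end{equation}
The inequality between the outer terms is trivial if $m(4R)=0$.

Let $R_l=4^{-l}R_0$, with $R_0$ small. If Proposition~\ref{prop:discrete}
applies at $R_0,\dots,R_l$, then summing \eqref{eq:drift} and
\eqref{eq:telescope} gives
\begin{equation}\label{eq:total}
\mathbf d(L_R,\mathbf C_0)\le\mathbf d(L_{R_0},\mathbf C_0)+C\,m(4R_0)^\vartheta,
\qquad R_{l+1}\le R\le R_0,
\end{equation}
with $C$ independent of $l$ and $R_0$. Choose $R_0$ along a sequence of
scales producing the tangent cone $\mathbf C_0$. The right side of
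\eqref{eq:total} is then as small as we wish. Once it is less than $d_0$,
induction on $l$ shows that \eqref{eq:total} holds for all $R\le R_0$.
Hence $\mathbf d(L_R,\mathbf C_0)\to0$ as $R\to0$, which proves
Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Allard}
W.~K. Allard, On the first variation of a varifold,
\emph{Ann. of Math.} 95 (1972), 417--491.

\bibitem{AA}
W.~K. Allard and F.~J. Almgren, Jr., On the radial behavior of minimal
surfaces and the uniqueness of their tangent cones,
\emph{Ann. of Math.} 113 (1981), 215--265.

\bibitem{CM}
T.~H. Colding and W.~P. Minicozzi II, Uniqueness of blowups and
\L{}ojasiewicz inequalities, \emph{Ann. of Math.} 182 (2015), 221--285.

\bibitem{CL}
T.~C. Collins and Y.~Li, Uniqueness of some cylindrical tangent cones to
special Lagrangians, \emph{Geom. Funct. Anal.} 33 (2023), 376--420.

\bibitem{HL}
R.~Harvey and H.~B. Lawson, Jr., Calibrated geometries,
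\emph{Acta Math.} 148 (1982), 47--157.

\bibitem{Li}
Y.~Li, Uniqueness of tangent cones with immersed special Legendrian links,
arXiv:2610.10790.

\bibitem{Loj}
S.~\L{}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Morrey}
C.~B. Morrey, Jr., On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations, I,
\emph{Amer. J. Math.} 80 (1958), 198--218.

\bibitem{Riviere}
T.~Rivi\`ere, Almost monotonicity formula for H-minimal Legendrian surfaces
in the Heisenberg group, arXiv:2108.09685.

\bibitem{SW}
R.~Schoen and J.~Wolfson, Minimizing area among Lagrangian surfaces: the
mapping problem, \emph{J. Differential Geom.} 58 (2001), 1--86.

\bibitem{Simon83}
L.~Simon, Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.

\bibitem{SimonGMT}
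L.~Simon, \emph{Lectures on geometric measure theory},
Proc. Centre Math. Anal. Austral. Nat. Univ. 3, Canberra, 1983.

\bibitem{Simon93}
L.~Simon, Cylindrical tangent cones and the singular set of minimal
submanifolds, \emph{J. Differential Geom.} 38 (1993), 585--652.

\bibitem{Simon94}
L.~Simon, Uniqueness of some cylindrical tangent cones,
\emph{Comm. Anal. Geom.} 2 (1994), 1--33.

\bibitem{Sze}
G.~Sz\'ekelyhidi, Uniqueness of certain cylindrical tangent cones,
arXiv:2012.02065.

\bibitem{Ye}
G.~Ye, Regularity of exact special Lagrangians near stable cylindrical
cones, arXiv:2612.10329.

\end{thebibliography}
\end{document}
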